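\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\tS}{\widetilde S}
\newcommand{\tB}{\widetilde B}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the longer lifespan\\
for nonresonant solutions of the Kirchhoff equation}
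\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent\emph{Abstract}.
Let $u$ solve the Kirchhoff equation
\[
\pa_{tt}u=\Big(1+\int_{\T^d}|\nabla u|^2\Big)\Delta u
\]
on the torus $\T^d$, with data of Sobolev norm at most $\e$.
Baldi and Haus showed that $u$ lives for a time of order $\e^{-6}$
if the data satisfy a nonresonance condition.
Their argument rests on two steps of quasilinear normal form,
carried out in two earlier papers.

We give a short, self-contained proof of their theorem, with the same regularity
and the same dependence on the nonresonance constant.
No normal form transformation is constructed.
Instead, we add two explicit terms to the energy carried by each Fourier sphere,
and obtain a quantity whose relative rate of change is of order $\e^6$.
The main step is an exact identity, modelled on the conservation laws
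of the Kirchhoff--Pohozaev equation.
\end{small}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}

This paper is about the lifespan of small solutions of the problem
\begin{equation}\label{K}
\pa_{tt}u=\Big(1+\int_{\T^d}|\nabla u|^2\,dx\Big)\Delta u,
\qquad u(0,\cdot)=a,\quad \pa_t u(0,\cdot)=b,
\end{equation}
on the torus $\T^d=(\R/2\pi\Z)^d$, $d\ge1$.
Analytic data give global solutions (Bernstein \cite{Be}).
Data in $H^{\frac32}\times H^{\frac12}$ give unique local solutions
(Dickey \cite{Di}, Arosio--Panizzi \cite{AP}),
which live for a time at least of order $\e^{-2}$ when the data have size $\e$.

Baldi and Haus improved this bound to $\e^{-4}$ in \cite{BH1}
by removing the cubic terms from the energy estimates.
In \cite{BH2} they found that the quintic terms contain resonances that cannot be removed;
these can produce chaotic-like motions \cite{BGGH}.
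In \cite{BH3} they nevertheless reached the time $\e^{-6}$ for data
satisfying an explicit nonresonance condition.
Our purpose is to prove this last result (Theorem \ref{thm:main} below)
by a direct computation, using no statement from those papers.

\bigskip

Kirchhoff \cite{Ki} proposed \eqref{K} to describe a string whose tension depends on its length.
With $v=\pa_t u$ it becomes
\begin{equation}\label{sys}
\pa_t u=v,\qquad \pa_t v=\s^2\Delta u,\qquad
\s:=\Big(1+\int_{\T^d}|\nabla u|^2\,dx\Big)^{\frac12},
\end{equation}
a Hamiltonian system with energy
\[
H(u,v)=\frac12\int_{\T^d}(v^2+|\nabla u|^2)\,dx
+\frac14\Big(\int_{\T^d}|\nabla u|^2\,dx\Big)^2 .
\]
Three lines of research are close to the present paper.
\begin{itemize}
\item[-] \emph{Modified energies.}
Hunter--Ifrim--Tataru--Wong \cite{HITW} treat quasilinear equations by
correcting the energy rather than the unknown.
Martinez \cite{Ma} used this method to obtain the time $\e^{-4}$
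for a large class of Kirchhoff equations, at low regularity.

\item[-] \emph{Rational normal forms.}
Bernier--Faou--Gr\'ebert \cite{BFG} remove resonant terms by dividing by
frequencies that depend on the actions.
In this way Liu--Xiang \cite{LX} proved almost global existence for most small,
sufficiently regular data of the one-dimensional Kirchhoff equation.
Their assumptions are different from those of Theorem \ref{thm:main}.

\item[-] \emph{The Kirchhoff--Pohozaev equation.}
If the speed $\s$ is replaced by $(1+\mu\int|\nabla u|^2)^{-1}$, $\mu\in\R$,
then \eqref{sys} has a second conservation law (Pohozaev \cite{Po}),
and in fact infinitely many (Boiti--Manfrin \cite{BM}).
Explicit formulas are due to Campos--Killip--Vi\c san \cite{CKV}
and to Bambusi--Haus--Marrocco--Procesi \cite{BHMP},
who attach a conserved quantity to each eigenvalue of the Laplacian.
For the normal form of this equation, see Haus--Marrocco \cite{HM}.
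\end{itemize}

\subsection{Main result}

The mean of $u$ is an affine function of time and does not affect the other modes,
so we work with real functions of mean zero.
They belong to $H^s_0$ when $\|u\|_s$ is finite, where
\[
u(x)=\sum_{k\in\Z^d\setminus\{0\}}u_k e^{ik\cdot x},\qquad
\|u\|_s^2:=\sum_{k\neq0}|k|^{2s}|u_k|^2 .
\]
As in \cite{BH3}, the measure on $\T^d$ is normalized so that $\int|\nabla u|^2dx=\|u\|_1^2$;
any other normalization amounts to multiplying $u$ by a constant.
Put $m_1:=1$ for $d=1$ and $m_1:=2$ for $d\ge2$. Let
\[
\Gamma:=\{|k|:k\in\Z^d\setminus\{0\}\},\qquad
U_\lm(a,b):=\sum_{|k|=\lm}\big(\lm^3|a_k|^2+\lm|b_k|^2\big)\quad(\lm\in\Gamma),
\]
and let $\Gamma_1$ be the set of those $\lm\in\Gamma$ for which $U_\lm(a,b)>0$.
For every $s$,
\begin{equation}\label{norm}
\|a\|_{s+\frac12}^2+\|b\|_{s-\frac12}^2=\sum_{\lm\in\Gamma}\lm^{2s-2}\,U_\lm(a,b).
\end{equation}

\begin{theorem}[Baldi--Haus {\cite[Theorem 1.1]{BH3}}]\label{thm:main}
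For suitable universal constants $\delta\in(0,1)$ and $A>0$, the following holds.
Suppose that $0<c_0\le1$, $0<\e\le\delta c_0$, and that
$(a,b)\in H_0^{m_1+\frac12}\times H_0^{m_1-\frac12}$ satisfies
\begin{equation}\label{small}
\|a\|_{m_1+\frac12}+\|b\|_{m_1-\frac12}\le\e .
\end{equation}
Suppose also that the numbers $U_\lm=U_\lm(a,b)$ satisfy
\begin{equation}\label{nonres}
|U_\a+U_\b-U_\lm|\ge c_0\,(U_\a+U_\b+U_\lm)
\quad\text{whenever }\a,\b,\lm\in\Gamma_1,\ \a+\b=\lm .
\end{equation}
Then the solution of \eqref{sys} with datum $(a,b)$ exists up to the time
\[
T=A\,c_0^3\,\e^{-6}
\]
and belongs to $C([0,T],H_0^{m_1+\frac12}\times H_0^{m_1-\frac12})$.
For $0\le t\le T$ one has
$\|u(t)\|_{m_1+\frac12}+\|v(t)\|_{m_1-\frac12}\le2\e$ and
\begin{equation}\label{stab}
|U_\lm(u(t),v(t))-U_\lm(a,b)|\le\frac{c_0}{4}\,U_\lm(a,b)
\qquad\forall\lm\in\Gamma .
\end{equation}
\end{theorem}

We construct the solution in the course of the proof.
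The only outside fact we use is that \eqref{sys} has at most one solution in
$C([0,T],H_0^{\frac32}\times H_0^{\frac12})$ with a given datum \cite{AP},
and it serves only to speak of \emph{the} solution.

\subsection{The nonresonance condition}

Condition \eqref{nonres} holds with $c_0=1/3$ if $\lm\mapsto U_\lm$ is nonincreasing,
and it is void if $\Gamma_1$ consists of odd integers.
These and other examples are discussed in \cite[Section 1.2]{BH3}.
We add two remarks.

\begin{remark}\label{rem:signed}
(\emph{Signed frequencies}).
Let $\Lambda:=\Gamma_1\cup(-\Gamma_1)$ and $U_{-\lm}:=U_\lm$.
If three elements of $\Lambda$ add up to zero, then two of them have the same sign,
and the modulus of the third is the sum of their moduli.
Hence \eqref{nonres} is equivalent to
\begin{equation}\label{signed}
|\sgn(\a)U_\a+\sgn(\b)U_\b+\sgn(\lm)U_\lm|\ge c_0\,(U_\a+U_\b+U_\lm)
\end{equation}
for all $\a,\b,\lm\in\Lambda$ with $\a+\b+\lm=0$.
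\end{remark}

\begin{remark}
(\emph{Persistence}).
Estimate \eqref{stab} is not part of the statement in \cite{BH3},
although bounds of this kind appear in its proof.
It shows that \eqref{nonres} stays true on $[0,T]$ with $\frac35c_0$ in place of $c_0$.
By \eqref{norm}, it also controls every Sobolev norm that is finite at time zero.
\end{remark}

\subsection{Strategy of the proof}

The proof in \cite{BH3} conjugates \eqref{sys} to a quintic normal form
by five changes of variables.
It estimates their inverses and the remainders mode by mode,
transfers \eqref{nonres} to the new variables,
and iterates an averaging estimate over many time intervals of length about $\e^{-4}$.
We replace all this by one almost conserved quantity for each $\lm$.

To the sphere $|k|=\lm$ we attach an energy $S_\lm$
and an oscillating complex quantity $B_\lm$,
both defined with the instantaneous speed $\s$.
They solve an exact closed system (Lemma \ref{lem:system}).
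In terms of a slightly rescaled time derivative, denoted by a prime,
an explicit quadratic expression $G_\lm$ in these variables satisfies
\[
G_\lm'=-\s^3S_\lm'
\]
(Lemma \ref{lem:identity}).
Up to a slowly varying factor, adding $G_\lm$ to $S_\lm$ therefore cancels
its derivative to leading order.
What is left is a single sum of products $B_\a B_\b B_\lm$ (Lemma \ref{lem:corrected}).
We integrate each product by parts in time, dividing by $\a+\b+\lm$ if this is not zero,
and by the nonlinear frequency if it is (Proposition \ref{prop:key}).
One continuity argument then gives the theorem.

Two of these ideas come from earlier work.
The use of the sphere variables $S_\lm,B_\lm$ (there in normal form coordinates)
and the division by the nonlinear frequency are due to Baldi and Haus \cite{BH2,BH3}.
The function $G_\lm$ belongs to the theory of the Kirchhoff--Pohozaev equation.
For the speed $\s=(1-\frac12\|u\|_1^2)^{-1}$ the same computation gives $G_\lm'=-S_\lm'$,
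and $S_\lm+G_\lm$ is a version of the conserved quantities of \cite{BHMP}, see also \cite{CKV}.
It has the classical form of the Gaudin Hamiltonians \cite{Ga}
and of Uhlenbeck's integrals for the Neumann system \cite{Mo}.
Our contribution is to use this identity for the Kirchhoff equation itself,
where it yields the quintic terms in closed form and makes the normal form unnecessary.

\section{Evolution of the superactions}

\textbf{Notation.}
We write $f=O(g)$ if $|f|\le Cg$ with a universal constant $C$.
We assume the hypotheses of Theorem \ref{thm:main},
with $\delta$ below a universal threshold;
the constants $C$ do not depend on $\delta$.

\medskip

Until Section \ref{sec:back}, $a$ and $b$ are trigonometric polynomials.
Then \eqref{sys} reduces to the finite system
\begin{equation}\label{ode}
\pa_t u_k=v_k,\qquad \pa_t v_k=-\s^2|k|^2u_k\qquad(|k|\in\Gamma_1),
\end{equation}
the other coefficients being zero.
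Its solution is smooth, and it is global because $H$ is conserved.
The indices $\a,\b,\g,\lm$ range over the finite set $\Lambda=\Gamma_1\cup(-\Gamma_1)$.
We set
\[
U_\lm(t):=U_{|\lm|}(u(t),v(t)),\qquad
f':=\frac{1}{2\s}\,\pa_t f,\qquad q:=\frac{\s'}{\s}.
\]

\subsection{Exact dynamics on Fourier spheres}

For $\lm\in\Lambda$, summing over $|k|=|\lm|$, let
\[
X_\lm:=\sum\lm^2|u_k|^2,\qquad
Y_\lm:=\sum\lm\re(u_k\overline{v_k}),\qquad
W_\lm:=\sum|v_k|^2 ,
\]
and define the superaction $S_\lm$ and its companion $B_\lm$ by
\begin{equation}\label{SB}
8S_\lm:=\s X_\lm+\s^{-1}W_\lm,\qquad
8B_\lm:=\s X_\lm-\s^{-1}W_\lm+2iY_\lm .
\end{equation}
Then $S_{-\lm}=S_\lm$ and $B_{-\lm}=\overline{B_\lm}$.
Moreover $|B_\lm|\le S_\lm$, because $Y_\lm^2\le X_\lm W_\lm$.

\begin{lemma}\label{lem:system}
One has
\begin{equation}\label{system}
S_\lm'=q\re B_\lm,\qquad
B_\lm'=-i\lm B_\lm+qS_\lm,\qquad
\sum_\a\a B_\a=i\s^3q .
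\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ode}, $\pa_tX_\lm=2\lm Y_\lm$, $\pa_tW_\lm=-2\s^2\lm Y_\lm$ and
$\pa_tY_\lm=\lm(W_\lm-\s^2X_\lm)$. Hence
\[
(\s X_\lm)'=q\s X_\lm+\lm Y_\lm,\qquad
(\s^{-1}W_\lm)'=-q\s^{-1}W_\lm-\lm Y_\lm,\qquad
2Y_\lm'=-\lm(\s X_\lm-\s^{-1}W_\lm),
\]
which gives the first two equations.
Differentiating $\s^2=1+\sum_{\a>0}X_\a$ gives $2\s^3q=\sum_{\a>0}\a Y_\a$,
and $\sum_\a\a B_\a=\frac i2\sum_{\a>0}\a Y_\a$.
\end{proof}

Now define
\begin{equation}\label{MNG}
M_\lm:=\sum_{\a\ne\lm}\frac{\a\,S_\a}{\a-\lm},\qquad
N_\lm:=\sum_{\a\ne\lm}\frac{\a\,B_\a}{\a-\lm},\qquad
G_\lm:=M_\lm S_\lm-\re(N_\lm\overline{B_\lm}).
\end{equation}

\begin{lemma}\label{lem:identity}
One has
\begin{align}
N_\lm'&=-i\lm N_\lm+qM_\lm+\s^3q+i\lm B_\lm,\label{N}\\
G_\lm'&=-\s^3S_\lm' .\label{G}
\end{align}
\end{lemma}

\begin{proof}
Writing $-i\a=-i\lm-i(\a-\lm)$ in the equation for $B_\a$, we get
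\[
N_\lm'=-i\lm N_\lm+qM_\lm-i\sum_{\a\ne\lm}\a B_\a .
\]
The last sum equals $i\s^3q-\lm B_\lm$ by \eqref{system}, and \eqref{N} follows.
Next, $M_\lm'=q\re N_\lm$, so that
\begin{align*}
(M_\lm S_\lm)'&=qS_\lm\re N_\lm+qM_\lm\re B_\lm,\\
(N_\lm\overline{B_\lm})'&=qS_\lm N_\lm+qM_\lm\overline{B_\lm}
+\s^3q\overline{B_\lm}+i\lm|B_\lm|^2 .
\end{align*}
Subtracting the real part of the second line from the first leaves
$-\s^3q\re B_\lm=-\s^3S_\lm'$.
\end{proof}

\subsection{Corrected superactions}

The dimension enters only through the following elementary bounds.

\begin{lemma}\label{lem:div}
Let $\nu:=2m_1-1$. Whenever the denominators are not zero,
\[
\frac{|\a|}{|\a-\lm|}\le3|\a|^\nu,\qquad
\frac{|\b|}{|\a+\b+\lm|}\le45\,|\a|^\nu|\b|^\nu .
\]
\end{lemma}

\begin{proof}
See Section \ref{sec:app}.
\end{proof}

In the rest of this subsection we work on a time interval $[0,t_*]$ on which
\begin{equation}\label{boot}
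|U_\lm(t)-U_\lm(0)|\le\frac{c_0}{4}\,U_\lm(0)\qquad\forall\lm\in\Lambda .
\end{equation}
By \eqref{norm}, \eqref{small} and \eqref{boot},
$\sum_\a|\a|^{\nu-1}U_\a(t)=O(\e^2)$.
Since $\s^2=1+\|u\|_1^2$ and $U_\lm(t)=|\lm|(X_\lm+W_\lm)$, it follows that
\begin{equation}\label{size}
\s=1+O(\e^2),\qquad
8|\lm|S_\lm=(1+O(\e^2))\,U_\lm(t),\qquad
\sum_\a|\a|^\nu S_\a=O(\e^2).
\end{equation}
As $|\a|\ge1$ and $\nu\ge1$, the last bound also controls $\sum S_\a$ and $\sum|\a|S_\a$.
Therefore, by \eqref{system}, \eqref{MNG} and Lemma \ref{lem:div},
\begin{equation}\label{size2}
q,\ M_\lm,\ N_\lm=O(\e^2),\qquad G_\lm=O(\e^2S_\lm).
\end{equation}
The sum $R:=\sum_\a B_\a$ is real, and $\kappa:=\s^3-3R=1+O(\e^2)$.
We can thus define
\begin{equation}\label{tilde}
\tS_\lm:=S_\lm+\kappa^{-1}G_\lm=S_\lm+O(\e^2S_\lm),\qquad
\tB_\lm:=B_\lm-N_\lm S_\lm=B_\lm+O(\e^2S_\lm).
\end{equation}

\begin{lemma}\label{lem:corrected}
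On $[0,t_*]$ one has
\begin{align}
\tS_\lm'&=-3\im\sum_{\a,\b}\b\,\tB_\a\tB_\b\tB_\lm+O(\e^6S_\lm),\label{tS}\\
\tB_\lm'&=-i\lm(1+\tS_\lm)\tB_\lm+O(\e^4S_\lm).\label{tB}
\end{align}
In particular, $\tS_\lm'=O(\e^4S_\lm)$.
\end{lemma}

\begin{proof}
By \eqref{system}, $R'=\s^3q+q\sum_\a S_\a$, while $(\s^3)'=3\s^3q$.
Hence $\kappa'=-3q\sum_\a S_\a=O(\e^4)$. By \eqref{G},
\[
\tS_\lm'=\Big(1-\frac{\s^3}{\kappa}\Big)S_\lm'-\frac{\kappa'}{\kappa^2}\,G_\lm
=-\frac{3}{\kappa}\,Rq\re B_\lm+O(\e^6S_\lm).
\]
The last equation in \eqref{system} gives
\[
\im\sum_{\a,\b}\b\,B_\a B_\b B_\lm=\im(R\cdot i\s^3q\cdot B_\lm)=\s^3Rq\re B_\lm .
\]
Since $\sum_{\a,\b}|\b|S_\a S_\b S_\lm=O(\e^4S_\lm)$,
replacing $\kappa\s^3$ by $1$ and each $B$ by $\tB$ costs $O(\e^6S_\lm)$.
This proves \eqref{tS} and the final assertion.

By \eqref{system} and \eqref{N},
\[
\tB_\lm'=-i\lm\tB_\lm-i\lm S_\lm B_\lm
+q\big[(1-\s^3-M_\lm)S_\lm-N_\lm\re B_\lm\big].
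\]
The last term is $O(\e^4S_\lm)$ by \eqref{size} and \eqref{size2}.
By \eqref{tilde}, $\lm S_\lm B_\lm-\lm\tS_\lm\tB_\lm=O(\e^2|\lm|S_\lm^2)=O(\e^4S_\lm)$.
This proves \eqref{tB}.
\end{proof}

It remains to remove the sum in \eqref{tS}.
This is the only place where the nonresonance condition is used.

\begin{proposition}\label{prop:key}
There is a universal constant $K>0$ such that, if \eqref{boot} holds on $[0,t_*]$, then
\[
|U_\lm(t)-U_\lm(0)|\le K\big(c_0^{-1}\e^2+c_0^{-2}\e^6\,t\big)\,U_\lm(0)
\qquad\forall t\in[0,t_*],\ \forall\lm\in\Lambda .
\]
\end{proposition}

\begin{proof}
Fix $\lm$. To each pair $(\a,\b)$ we associate
\begin{align*}
Z&:=\tB_\a\tB_\b\tB_\lm, & \om&:=\a\tS_\a+\b\tS_\b+\lm\tS_\lm,\\
P&:=S_\a S_\b S_\lm, & \Omega&:=|\a|S_\a+|\b|S_\b+|\lm|S_\lm ,
\end{align*}
omitting the indices. We also define a real divisor $D$ by
\[
D:=\a+\b+\lm\ \text{ if }\ \a+\b+\lm\ne0,\qquad\quad
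D:=\om\ \text{ if }\ \a+\b+\lm=0 .
\]
By \eqref{size}, \eqref{tilde} and Lemma \ref{lem:corrected},
\begin{equation}\label{Z}
Z'=-i(\a+\b+\lm+\om)Z+O(\e^4P),\qquad
Z=O(P),\qquad \om=O(\e^2),\qquad \om'=O(\e^4\Omega).
\end{equation}

\emph{Nonresonant pairs: $\a+\b+\lm\ne0$.}
Here $D$ is constant. By \eqref{Z}, Lemma \ref{lem:div} and \eqref{size},
\begin{equation}\label{case1}
\Big(\frac ZD\Big)'=-iZ+O\Big(\e^2\frac{P}{|D|}\Big),\qquad
\sum_{\text{nonres.}}\frac{|\b|P}{|D|}
\le45\Big(\sum_\a|\a|^\nu S_\a\Big)^2S_\lm=O(\e^4S_\lm).
\end{equation}

\emph{Resonant pairs: $\a+\b+\lm=0$.}
For every $\g$ we have $8|\g|\tS_\g=(1+O(\e^2))U_\g(t)$ by \eqref{size} and \eqref{tilde}.
Since $\e^2\le\delta^2c_0$ and $\delta$ is small, \eqref{boot} implies
\[
\big|\,8|\g|\tS_\g-U_\g(0)\big|\le\frac{c_0}{2}\,U_\g(0).
\]
Together with \eqref{signed}, this gives
\[
8|\om|\ge\frac{c_0}{2}\big(U_\a(0)+U_\b(0)+U_\lm(0)\big)>0 .
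\]
Thus $D=\om$ does not vanish, and $\Omega=O(c_0^{-1}|D|)$ by \eqref{boot} and \eqref{size}.
Consequently $D'/D=O(c_0^{-1}\e^4)$ by \eqref{Z}.
Also $|\b|S_\b/|D|\le\Omega/|D|=O(c_0^{-1})$, and $\b$ is determined by $\a$.
Hence, by \eqref{Z} and \eqref{size},
\begin{equation}\label{case2}
\Big(\frac ZD\Big)'=-iZ+O\Big(c_0^{-1}\e^4\frac{P}{|D|}\Big),\qquad
\sum_{\text{res.}}\frac{|\b|P}{|D|}
=O\Big(c_0^{-1}\sum_\a S_\a S_\lm\Big)=O(c_0^{-1}\e^2S_\lm).
\end{equation}

\emph{The almost conserved quantity.} Let
\[
E_\lm:=\tS_\lm+3\re\sum_{\a,\b}\frac{\b Z}{D}.
\]
Since $\re(-iZ)=\im Z$, the terms $-iZ$ in \eqref{case1} and \eqref{case2}
cancel the sum in \eqref{tS} when $E_\lm$ is differentiated.
Therefore \eqref{tilde}, \eqref{tS}, \eqref{case1} and \eqref{case2} give
\[
E_\lm=S_\lm+O(c_0^{-1}\e^2S_\lm),\qquad E_\lm'=O(c_0^{-2}\e^6S_\lm).
\]
We multiply by $8|\lm|$ and use \eqref{boot}, \eqref{size} and $\pa_tE_\lm=2\s E_\lm'$, obtaining
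\[
8|\lm|E_\lm=U_\lm(t)+O\big(c_0^{-1}\e^2U_\lm(0)\big),\qquad
\pa_t(8|\lm|E_\lm)=O\big(c_0^{-2}\e^6U_\lm(0)\big).
\]
Integration over $[0,t]$ completes the proof.
\end{proof}

\subsection{Back to the Cauchy problem}\label{sec:back}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $A:=1/(16K)$, and reduce $\delta$ so that $K\delta^2\le1/16$. Then
\[
K\big(c_0^{-1}\e^2+c_0^{-2}\e^6t\big)\le\frac{c_0}{8}
\qquad\text{for }0\le t\le T=Ac_0^3\e^{-6}.
\]
Assume first that $a,b$ are trigonometric polynomials.
By Proposition \ref{prop:key}, if \eqref{boot} holds on $[0,t_*]\subseteq[0,T]$,
then it holds there with $c_0/8$ in place of $c_0/4$.
It holds at $t=0$, and it involves finitely many continuous functions, with $U_\lm(0)>0$.
Hence it holds on all of $[0,T]$. This is \eqref{stab}.

For general data, let $(u^n,v^n)$ be the solution whose datum is
the part of $(a,b)$ with $|k|\le n$.
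This truncation either keeps $U_\lm$ or replaces it by zero,
so it preserves \eqref{small} and \eqref{nonres} with the same $\e$ and $c_0$.
By the previous case,
\begin{equation}\label{dom}
U_\lm(u^n(t),v^n(t))\le\tfrac54\,U_\lm(a,b)
\qquad\forall t\in[0,T],\ \forall\lm\in\Gamma,\ \forall n .
\end{equation}
By \eqref{dom}, \eqref{norm} and \eqref{ode}, for each $k$ the functions $u^n_k,v^n_k$
and their time derivatives are bounded on $[0,T]$, uniformly in $n$.
The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence
along which every Fourier coefficient converges uniformly.
By \eqref{dom}, the tails of the series
$\sum_\lm\lm^{2m_1-2}U_\lm(u^n(t),v^n(t))$ are small uniformly in $n$ and $t$.
So the subsequence converges in
$C([0,T],H_0^{m_1+\frac12}\times H_0^{m_1-\frac12})$ to some $(u,v)$,
and the speeds $\s$ converge uniformly.
Passing to the limit in the integral form of \eqref{ode} and in \eqref{stab},
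we see that $(u,v)$ solves \eqref{sys} with datum $(a,b)$ and satisfies \eqref{stab}.
Finally, by \eqref{norm}, \eqref{small} and \eqref{stab},
\[
\big(\|u(t)\|_{m_1+\frac12}+\|v(t)\|_{m_1-\frac12}\big)^2
\le2\cdot\tfrac54\,\e^2\le4\e^2 .\qedhere
\]
\end{proof}

\section{Appendix. Small divisors}\label{sec:app}

Bounds like those of Lemma \ref{lem:div} also underlie \cite{BH1,BH2}.
The proof uses only that $\a^2,\b^2,\lm^2$ are positive integers.

\begin{proof}[Proof of Lemma \ref{lem:div}]
Both bounds are clear if the denominator is at least $1$, which is always the case for $d=1$.
So let $d\ge2$, and hence $\nu=3$.

If $0<|\a-\lm|<1$, then $\a$ and $\lm$ have the same sign, and $|\a+\lm|\le3|\a|$.
Thus $\a^2-\lm^2$ is a nonzero integer, and $1\le3|\a|\,|\a-\lm|$.
This gives the first bound.

Now let $D=\a+\b+\lm$ satisfy $0<|D|<1$. The number
\[
D(D-2\a)(D-2\b)(D-2\lm)=4\a^2\b^2-(\lm^2-\a^2-\b^2)^2
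\]
is an integer, and none of its four factors vanishes. Moreover
\[
|D-2\a|\le3|\a|,\qquad |D-2\b|\le3|\b|,\qquad
|D-2\lm|=|2\a+2\b-D|\le5|\a\b| .
\]
Therefore $1\le45\,\a^2\b^2|D|$, which gives the second bound.
\end{proof}

\begin{footnotesize}
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{AP} A.~Arosio, S.~Panizzi,
\emph{On the well-posedness of the Kirchhoff string},
Trans. Amer. Math. Soc. 348 (1996), 305--330.

\bibitem{BGGH} P.~Baldi, F.~Giuliani, M.~Guardia, E.~Haus,
\emph{Effective chaos for the Kirchhoff equation on tori},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 42 (2025), 281--330.

\bibitem{BH1} P.~Baldi, E.~Haus,
\emph{On the existence time for the Kirchhoff equation with periodic boundary conditions},
Nonlinearity 33 (2020); arXiv:1805.01189.

\bibitem{BH2} P.~Baldi, E.~Haus,
\emph{On the normal form of the Kirchhoff equation},
J. Dynam. Differential Equations 33 (2021); arXiv:2006.01136.

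\bibitem{BH3} P.~Baldi, E.~Haus,
\emph{Longer lifespan for many solutions of the Kirchhoff equation},
SIAM J. Math. Anal. 54 (2022); arXiv:2007.03543.

\bibitem{BHMP} D.~Bambusi, E.~Haus, S.~Marrocco, M.~Procesi,
\emph{On the integrability of the Kirchhoff--Pohozaev equation on tori
and the classification of its solutions}, arXiv:2609.01891.

\bibitem{BFG} J.~Bernier, E.~Faou, B.~Gr\'ebert,
\emph{Rational normal forms and stability of small solutions to nonlinear Schr\"odinger equations},
Ann. PDE 6 (2020).

\bibitem{Be} S.~N.~Bernstein,
\emph{Sur une classe d'\'equations fonctionnelles aux d\'eriv\'ees partielles},
Izv. Akad. Nauk SSSR Ser. Mat. 4 (1940), 17--26.

\bibitem{BM} C.~Boiti, R.~Manfrin,
\emph{A Kirchhoff equation with infinite conservation laws},
Nonlinear Anal. 273 (2026), 114219; arXiv:2601.03095.

\bibitem{CKV} L.~Campos, R.~Killip, M.~Vi\c san,
\emph{Existence and equicontinuity of solutions to the Kirchhoff--Pohozaev wave equation},
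arXiv:2608.25047.

\bibitem{Di} R.~W.~Dickey,
\emph{Infinite systems of nonlinear oscillation equations related to the string},
Proc. Amer. Math. Soc. 23 (1969), 459--468.

\bibitem{Ga} M.~Gaudin,
\emph{Diagonalisation d'une classe d'hamiltoniens de spin},
J. Physique 37 (1976), 1087--1098.

\bibitem{HM} E.~Haus, S.~Marrocco,
\emph{Quasilinear normal form for the Kirchhoff--Poho\v zaev equation},
arXiv:2607.29226.

\bibitem{HITW} J.~K.~Hunter, M.~Ifrim, D.~Tataru, T.~K.~Wong,
\emph{Long time solutions for a Burgers--Hilbert equation via a modified energy method},
Proc. Amer. Math. Soc. 143 (2015), 3407--3412.

\bibitem{Ki} G.~Kirchhoff,
\emph{Vorlesungen \"uber mathematische Physik: Mechanik},
Teubner, Leipzig, 1876.

\bibitem{LX} J.~Liu, D.~Xiang,
\emph{Almost global solutions of Kirchhoff equation}, arXiv:2505.01248.

\bibitem{Ma} R.~Martinez,
\emph{The modified energy method for quasilinear wave equations of Kirchhoff type},
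arXiv:2501.06384.

\bibitem{Mo} J.~Moser,
\emph{Various aspects of integrable Hamiltonian systems},
in: Dynamical Systems (Bressanone, 1978), Progr. Math. 8, Birkh\"auser, 1980.

\bibitem{Po} S.~I.~Pohozaev,
\emph{A quasilinear hyperbolic Kirchhoff equation},
Differentsial'nye Uravneniya 21 (1985), 101--108.

\end{thebibliography}
\end{footnotesize}

\end{document}
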